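\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\title[Energy equality in compressible fluids]
{A short proof of the energy equality for compressible fluids in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Chen, Liang, Wang and Xu for the energy
equality of the three-dimensional compressible Navier--Stokes equations in a bounded
domain, with vacuum allowed. The equations are tested with the solution $v$ of
$\ep\partial_t v=u-v$. This function vanishes on the boundary, and it turns the
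error in the time derivative into a square, which can be discarded. No commutator
estimate, boundary cut-off or compactness argument is needed. The proof requires only
$u\in L^4_{t,x}$, no smoothness of the boundary, and no extra integrability of the
initial velocity.
\end{abstract}

\maketitle

\section{Introduction}

A viscous gas in a closed container loses mechanical energy through friction, and
one would like to know when friction accounts for the whole loss. We consider this
question for the isentropic Navier--Stokes system
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma
 =\mu\Delta u+(\mu+\lambda)\nabla\dv u
\end{aligned}\right.
\end{equation}
in a bounded open set $\Omega\subset\R^3$. The unknowns are the density $\rho\ge0$
and the velocity $u$, and the constants satisfy $\gamma>1$, $\mu>0$ and
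$2\mu+3\lambda\ge0$. The boundary and initial conditions are
\begin{equation}\label{data}
u|_{\partial\Omega}=0,\qquad \rho|_{t=0}=\rho_0,\qquad (\rho u)|_{t=0}=\rho_0u_0,
\end{equation}
with $u_0=0$ where $\rho_0=0$. Smooth solutions obey the energy equality
\begin{equation}\label{energy}
\begin{split}
\int_\Omega\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\Big)(t)
&+\int_0^t\!\int_\Omega\big(\mu|\nabla u|^2+(\mu+\lambda)(\dv u)^2\big)\\
&=\int_\Omega\Big(\frac12\rho_0|u_0|^2+\frac{\rho_0^\gamma}{\gamma-1}\Big),
\end{split}
\end{equation}
while the existence theory for large data \cite{PLL2,FNP} yields only the inequality
``$\le$''. We work in the following class.

\begin{definition}\label{def}
Let $0<T<\infty$. A pair $(\rho,u)$ is a weak solution on $[0,T]$ if
\begin{equation}\label{class}
\rho^\gamma,\ \rho|u|^2\in L^\infty(0,T;L^1(\Omega)),\qquad
u\in L^2(0,T;H^1_0(\Omega)),
\end{equation}
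and \eqref{ns} holds in $\mathcal D'([0,T)\times\Omega)$ with the initial values in
\eqref{data}.
\end{definition}

It is customary to require also the energy inequality and the renormalized
continuity equation. We shall use neither.

For incompressible flows of constant density, the energy equality holds if
$u\in L^4_{t,x}$ (J.-L. Lions \cite{JLL}), or if $u\in L^p_tL^q_x$ with
$\frac1p+\frac1q\le\frac12$ and $q\ge4$ (Shinbrot \cite{Sh}). A variable density
creates a new obstacle, since smoothing does not commute with the product in
$\partial_t(\rho u)$, and in the presence of vacuum one cannot divide by $\rho$.
Yu \cite{Yu} overcame it on the torus by commutator estimates, for bounded densities
with $\sqrt\rho\in L^\infty_tH^1_x$.

A wall is a second obstacle, because smoothing in space destroys the no-slip
condition. Chen, Liang, Wang and Xu \cite[Theorem 1.1]{CLWX} proved \eqref{energy}
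for every $t\in[0,T]$ when $\partial\Omega$ is of class $C^1$ and
\begin{equation}\label{clwx}
\begin{gathered}
0\le\rho\le\bar\rho<\infty,\qquad \nabla\sqrt\rho\in L^\infty(0,T;L^2(\Omega)),\\
u\in L^p(0,T;L^q(\Omega)),\quad p\ge4,\ q\ge6,\qquad
u_0\in L^{q_0}(\Omega),\quad q_0>3 .
\end{gathered}
\end{equation}
They glue shifted mollifications by a partition of unity, estimate the resulting
commutators, and remove a boundary cut-off by Hardy's inequality. A further argument,
based on the Aubin--Lions lemma and the energy inequality, reaches the initial time.

The velocity condition was later lowered to $L^4_{t,x}$ by Nguyen, Nguyen and Tang
\cite{NNT} in the absence of vacuum, and by Ye, Wang and Wei \cite{YWW} when
$\nabla\sqrt\rho\in L^4_{t,x}$. The result closest to ours is that of R.~Chen,
Q.~Zhang, Z.~Zhang and Zheng \cite{CZZZ}. They reach Shinbrot's range, with
$q<\infty$, in $C^1$ domains, for bounded densities with
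$\nabla\sqrt\rho\in L^\infty_tL^{3/2}_x$ and $u_0\in L^6$. Their proof uses separate
mollifiers in space and time, a commutator estimate of weak type, and the boundary
cut-off of \cite{CLWX}. In one space dimension, Teng \cite[Lemma A.2]{Te} obtains a
chain rule for the kinetic energy with vacuum by polarizing it at two times.

\subsection{Methodology}
Our aim is a proof of the theorem of \cite{CLWX} in which neither obstacle appears.
It rests on three observations.

\medskip
\noindent{\it A sign in place of a commutator.}
Test the momentum equation with a field $v$ and the continuity equation with
$\frac12|v|^2$, and subtract. The time derivative of $v$ then occurs only in the
term $\rho(u-v)\cdot\partial_tv$. If $\ep\partial_tv=u-v$, this term equals
$\ep^{-1}\rho|u-v|^2$. We discard it and obtain an inequality.

\medskip
\noindent{\it Boundary and initial values.}
The equation for $v$ acts in time only, so $v$ stays in $H^1_0(\Omega)$. It can be
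started at any time, from any smooth compactly supported field. The time $t=0$
therefore needs no special treatment.

\medskip
\noindent{\it Two directions of time.}
With $\ep<0$ the same argument runs backward and gives the opposite inequality.

\medskip
The tools are known. The pair of test functions $v$, $\frac12|v|^2$ comes from the
relative energy method \cite{Ge,FJN}. The exponential smoothing in time is that of
Landes \cite{La}; its sign property, its free initial value and its backward version
are familiar in nonlinear parabolic theory, see for instance \cite{KL,BDMS}.
Deriving a chain rule from two one-sided inequalities is in the spirit of Alt and
Luckhaus \cite{AL}, and smoothing in time alone is classical for constant density
\cite{Se,Sh}. What we add is the observation that, used together, these devices
eliminate the density commutator.

\subsection{Main results}
We prove the theorem of \cite{CLWX} in the following stronger form.

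\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded open set and $(\rho,u)$ a weak solution in the
sense of Definition \ref{def}. Suppose that
\begin{equation}\label{hyp}
0\le\rho\le\bar\rho<\infty,\qquad u\in L^4(0,T;L^4(\Omega)),
\end{equation}
and
\begin{equation}\label{grad}
\nabla\rho\in L^2(0,T;L^{6/5}(\Omega)).
\end{equation}
Then \eqref{energy} holds for every $t\in[0,T]$.
\end{theorem}

As in \cite{CLWX}, values at a given time refer to the weakly continuous
representatives of $\rho$ and $\rho u$; see Section \ref{sec:weak}.

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{CLWX}. Indeed, \eqref{clwx} gives
$\nabla\rho=2\sqrt\rho\,\nabla\sqrt\rho\in L^\infty_tL^2_x$, and \eqref{hyp} and
\eqref{grad} follow because $(0,T)\times\Omega$ is bounded. The assumptions on
$\partial\Omega$ and $u_0$ are not needed.
\end{remark}

\begin{remark}
Condition \eqref{grad} serves only to apply the ordinary chain rule to
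$\rho^\gamma$. In a Lipschitz domain it can be dropped (Theorem \ref{rough}).
\end{remark}

Section \ref{sec:prelim} records the weak formulation and constructs the test
function. Theorem \ref{main} is proved in Section \ref{sec:proof}. The Appendix,
on which that proof does not depend, treats densities that are merely bounded.

\section{Preliminaries}\label{sec:prelim}

In this section $(\rho,u)$ is a weak solution with $0\le\rho\le\bar\rho$. We fix two
distinct times $s,t\in[0,T]$, \emph{in either order}, and let $I$ be the closed
interval between them. Integrals $\int_s^t$ are oriented, and $[f]_s^t=f(t)-f(s)$.
Recall that $H^1_0(\Omega)\subset L^6(\Omega)\subset L^4(\Omega)$, whatever the
boundary.

\subsection{The weak formulation}\label{sec:weak}
Put
\[
m=\rho u,\qquad
\Sigma=\mu\nabla u+\big((\mu+\lambda)\dv u-\rho^\gamma\big)\mathrm{Id}
\in L^2((0,T)\times\Omega).
\]
Both $\rho$ and $m$ lie in $L^\infty(0,T;L^2(\Omega))$, and by \eqref{ns} their
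integrals against any function in $C_c^\infty(\Omega)$ belong to $W^{1,1}(0,T)$.
As usual, we modify them on a null set of times so that they are weakly continuous
from $[0,T]$ to $L^2(\Omega)$. They then take the initial values in \eqref{data},
and $0\le\rho\le\bar\rho$ at all times. The equations read
\begin{align}
\Big[\int_\Omega\rho\varphi\Big]_s^t
&=\int_s^t\!\int_\Omega\rho\,(\partial_t\varphi+u\cdot\nabla\varphi),\label{mass}\\
\Big[\int_\Omega m\cdot v\Big]_s^t
&=\int_s^t\!\int_\Omega\big(\rho u\cdot(\partial_tv+u\cdot\nabla v)
 -\Sigma:\nabla v\big),\label{mom}
\end{align}
for all smooth $\varphi$ and $v$ on $I\times\Omega$ that vanish outside a compact
subset of $\Omega$.

The kinetic energy is defined at every time $\tau\in[0,T]$. Indeed, by \eqref{class}
the bound
\[
\Big(\int_\Omega m(\tau)\cdot w\Big)^2\le C\int_\Omega\rho(\tau)|w|^2,
\qquad w\in C_c^\infty(\Omega;\R^3),
\]
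holds for almost every $\tau$, hence for every $\tau$ by continuity. The Riesz
representation theorem gives $m(\tau)=\rho(\tau)u(\tau)$ with
$u(\tau)\in L^2(\rho(\tau)\,dx)$. At the exceptional times this defines $u(\tau)$
outside the vacuum, and $u(0)=u_0$ there. We write
\[
K(\tau)=\frac12\int_\Omega\rho(\tau)|u(\tau)|^2<\infty .
\]

\begin{lemma}\label{lem:id}
For every $v\in H^1(I;H^1_0(\Omega))$,
\begin{equation}\label{id}
\Big[K-\frac12\int_\Omega\rho|u-v|^2\Big]_s^t
=\int_s^t\!\int_\Omega\big(\rho(u-v)\cdot(\partial_tv+u\cdot\nabla v)
 -\Sigma:\nabla v\big).
\end{equation}
\end{lemma}

\begin{proof}
The quantity in brackets equals $\int_\Omega(m\cdot v-\frac12\rho|v|^2)$. For $v$ as
in \eqref{mom}, the identity is thus \eqref{mom} minus \eqref{mass} with
$\varphi=\frac12|v|^2$. Such $v$ are dense in $H^1(I;H^1_0)$. Convergence in this
space implies convergence of $v$ in $C(I;L^4)$, of $\nabla v$ in $C(I;L^2)$ and of
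$\partial_tv$ in $L^2(I;L^2)$. Since $\rho$ is bounded and $u\in L^2(I;L^4)$, both
sides of \eqref{id} pass to the limit.
\end{proof}

\subsection{Approximation in time}
Given $w\in C_c^\infty(\Omega;\R^3)$ and a number $\ep\ne0$ \emph{with the sign of
$t-s$}, define
\begin{equation}\label{v}
v_\ep(\tau)=e^{-(\tau-s)/\ep}\,w
+\frac1\ep\int_s^\tau e^{-(\tau-\sigma)/\ep}\,u(\sigma)\,d\sigma,\qquad\tau\in I.
\end{equation}
Then $v_\ep\in H^1(I;H^1_0(\Omega))$ and
\begin{equation}\label{ode}
\ep\,\partial_tv_\ep=u-v_\ep,\qquad v_\ep(s)=w .
\end{equation}

\begin{lemma}\label{lem:conv}
Let $X$ be $H^1_0(\Omega)$ or $L^q(\Omega)$, and suppose that $u\in L^p(I;X)$, where
$1\le p,q<\infty$. Then $v_\ep\to u$ in $L^p(I;X)$ as $\ep\to0$.
\end{lemma}

\begin{proof}
The first term in \eqref{v} has norm at most $|\ep|^{1/p}\|w\|_X$. If $u$ is
extended by zero outside $I$, the second term is
$\int_0^\infty e^{-\theta}u(\tau-\ep\theta)\,d\theta$. It tends to $u$ by
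Minkowski's inequality and the continuity of translations in $L^p(\R;X)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Step 1: Kinetic energy}
Let $s\ne t$ be any two times in $[0,T]$. Take $v=v_\ep$ in \eqref{id} and use
\eqref{ode}. Since $\frac1\ep\int_s^t=\frac1{|\ep|}\int_I$, we get
\begin{equation}\label{key}
\begin{split}
K(t)-K(s)&+\frac12\int_\Omega\rho(s)|u(s)-w|^2\\
&=\frac12\int_\Omega\rho(t)|u(t)-v_\ep(t)|^2
 +\frac1{|\ep|}\int_I\int_\Omega\rho|u-v_\ep|^2\\
&\quad+\int_s^t\!\int_\Omega\rho(u-v_\ep)\cdot(u\cdot\nabla v_\ep)
 -\int_s^t\!\int_\Omega\Sigma:\nabla v_\ep .
\end{split}
\end{equation}
The first two terms on the right are nonnegative. The absolute value of the third is
at most
\begin{equation}\label{holder}
\bar\rho\,\|u\|_{L^4(I\times\Omega)}\,\|u-v_\ep\|_{L^4(I\times\Omega)}\,
\|\nabla v_\ep\|_{L^2(I\times\Omega)} .
\end{equation}
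By Lemma \ref{lem:conv}, $v_\ep\to u$ in $L^4(I\times\Omega)$ and
$\nabla v_\ep\to\nabla u$ in $L^2(I\times\Omega)$. Letting $\ep\to0$, we find
\[
K(t)-K(s)+\frac12\int_\Omega\rho(s)|u(s)-w|^2
\ge-\int_s^t\!\int_\Omega\Sigma:\nabla u .
\]
Here $w$ is arbitrary, and $C_c^\infty(\Omega)$ is dense in $L^2(\rho(s)\,dx)$.
Hence
\[
K(t)-K(s)\ge-\int_s^t\!\int_\Omega\Sigma:\nabla u .
\]
Both sides change sign when $s$ and $t$ are exchanged, so equality holds. With
$s=0$ it says that, for every $t\in[0,T]$,
\begin{equation}\label{kin}
K(t)-K(0)+\int_0^t\!\int_\Omega\big(\mu|\nabla u|^2+(\mu+\lambda)(\dv u)^2\big)
=\int_0^t\!\int_\Omega\rho^\gamma\dv u .
\end{equation}

\subsection{Step 2: Internal energy}
By \eqref{grad} and $u\in L^2(0,T;L^6)$, the continuity equation gives
\[
\partial_t\rho=-u\cdot\nabla\rho-\rho\dv u\in L^1((0,T)\times\Omega).
\]
Thus $\rho\in W^{1,1}((0,T)\times\Omega)$ and $\rho\in C([0,T];L^1(\Omega))$. As
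$z\mapsto z^\gamma$ is $C^1$ on $[0,\bar\rho]$, the same is true of $\rho^\gamma$,
and
\[
\partial_t\rho^\gamma=-u\cdot\nabla\rho^\gamma-\gamma\rho^\gamma\dv u .
\]
At almost every time $\rho^\gamma\in L^\infty\cap W^{1,6/5}$ and $u\in H^1_0$.
Approximating $u$ by fields in $C_c^\infty(\Omega)$ shows that
$\int_\Omega u\cdot\nabla\rho^\gamma=-\int_\Omega\rho^\gamma\dv u$. Therefore, for
every $t\in[0,T]$,
\begin{equation}\label{int}
\frac1{\gamma-1}\Big[\int_\Omega\rho^\gamma\Big]_0^t
=-\int_0^t\!\int_\Omega\rho^\gamma\dv u .
\end{equation}
The sum of \eqref{kin} and \eqref{int} is \eqref{energy}. This proves Theorem
\ref{main}. \qed

\begin{remark}
The condition $u\in L^4_{t,x}$ was used only for the third term in \eqref{key}. It
can be replaced by Shinbrot's condition $u\in L^p_tL^q_x$,
$\frac1p+\frac1q\le\frac12$, $4\le q<\infty$, considered in \cite{CZZZ}. After
lowering $p$ we may assume $\frac1p+\frac1q=\frac12$. Interpolation gives
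$\rho u\in L^\infty_tL^2_x\cap L^p_tL^q_x\subset L^q_tL^p_x$. In place of
\eqref{holder} one then has the bound
$\|\rho u\|_{L^q_tL^p_x}\|u-v_\ep\|_{L^p_tL^q_x}\|\nabla v_\ep\|_{L^2_{t,x}}$, which
tends to zero by Lemma \ref{lem:conv}.
\end{remark}

\appendix

\section{Application to densities without regularity}

Step 1 uses no derivative of the density. Replacing Step 2 by the standard
renormalization argument of DiPerna and Lions \cite{DL} gives the following result.

\begin{theorem}\label{rough}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. Every weak solution that
satisfies \eqref{hyp} satisfies \eqref{energy} for every $t\in[0,T]$.
\end{theorem}

For this extension we quote two classical facts. Let
$d(x)=\operatorname{dist}(x,\partial\Omega)$, and let $f_\delta=f*\eta_\delta$ denote
convolution in $x$ with a standard mollifier.
\begin{itemize}
\item[(a)] Hardy's inequality \cite{OK}: in a bounded Lipschitz domain,
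$\|f/d\|_{L^2}\le C\|\nabla f\|_{L^2}$ for all $f\in H^1_0(\Omega)$.
\item[(b)] The commutator lemma \cite{DL}, \cite[Lemma 2.3]{PLL1}: if
$\rho\in L^2((0,T)\times\R^3)$ and $u\in L^2(0,T;H^1(\R^3))$, then
$r_\delta:=\dv\big(\rho_\delta u-(\rho u)_\delta\big)\to0$ in
$L^1((0,T)\times\R^3)$ as $\delta\to0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{rough}]
Since \eqref{kin} holds, it suffices to prove \eqref{int}. Extend $\rho$ and $u$ by
zero to $\R^3$. Let $\varphi\in C_c^\infty(\R^3)$ and
$\chi_n=\min\{1,(nd-1)_+\}$. The function $\varphi\chi_n$ on $\Omega$ is Lipschitz
and compactly supported, so it is admissible in \eqref{mass}. By (a),
\[
\int_0^T\!\int_\Omega\rho|u||\nabla\chi_n|
\le2\bar\rho\int_0^T\!\int_{\Omega\cap\{d\le2/n\}}\frac{|u|}{d}\to0
\qquad\text{as } n\to\infty .
\]
Hence \eqref{mass} holds for $\varphi$ itself. The choice
$\varphi=\eta_\delta(x-\cdot)$ shows that $\rho_\delta(\cdot,x)$ is absolutely
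continuous on $[0,T]$ and that
$\partial_t\rho_\delta+\dv(\rho_\delta u)=r_\delta$. The computation of Step 2,
applied to $\rho_\delta$ on $\R^3$, gives for every $t\in[0,T]$
\[
\Big[\int_{\R^3}\rho_\delta^\gamma\Big]_0^t
=-(\gamma-1)\int_0^t\!\int_{\R^3}\rho_\delta^\gamma\dv u
+\gamma\int_0^t\!\int_{\R^3}\rho_\delta^{\gamma-1}r_\delta .
\]
We have $0\le\rho_\delta\le\bar\rho$, and $\rho_\delta(\tau)\to\rho(\tau)$ almost
everywhere for every $\tau$. Letting $\delta\to0$, we obtain \eqref{int} from (b)
and dominated convergence.
\end{proof}

\end{document}
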